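\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\vol}{vol}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{\bfseries Gaussian sums of squares: a convergent semidefinite approach to the Cohn--Elkies bound and sign uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cohn--Elkies linear programming bound for sphere packings and the sign uncertainty constants of Bourgain--Clozel--Kahane and Cohn--Gon\c{c}alves are estimated in practice with polynomials times a Gaussian. We prove that this restriction loses nothing in the limit. In dimension $d$, polynomials of degree $n\ge Cd$ in $|x|^2$ reach the optimal radius of each problem up to a factor $1+C\sqrt{d/n}\,\log(n/d)$, where $C$ is an absolute constant.

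Hence a degree linear in the dimension suffices for any prescribed relative accuracy of the radius, whereas sublinear degree is known to fail. The optimal constants are computable, and the sign uncertainty constants are unchanged by restriction to Schwartz functions in every dimension.

We also prove convergence of a multivariate sum-of-squares hierarchy for translative packings of convex bodies. The main tool is a high-degree sum-of-squares perturbation whose Fourier transform has a controlled sign.
\end{abstract}

\section{Introduction}

Let $f\colon\R^d\to\R$ be continuous, and assume that $f$ and $\wh f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\dd x$ are integrable. Cohn and Elkies \cite{CE} showed that if
\begin{equation}\label{CE}\tag{CE}
\wh f\ge0,\qquad f(0)=\wh f(0)>0,\qquad f(x)\le 0\ \text{ for }|x|\ge r,
\end{equation}
then no sphere packing in $\R^d$ has density above $\vol(B_{r/2})$ (see \cite{CK} for this class of functions). Write $R(d)$ for the infimum of the admissible radii $r$. The resulting \emph{linear programming bound} is sharp in dimensions $8$ and $24$ \cite{Via,CKMRV}.

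A companion problem was introduced by Bourgain, Clozel and Kahane \cite{BCK} for $s=+1$, and by Cohn and Gon\c{c}alves \cite{CG} for $s=-1$. The \emph{sign uncertainty constant} $A_s(d)$ is the infimum of all $r$ for which some real even $f$ satisfies
\begin{equation}\label{SU}\tag{SU}
\wh f=sf,\qquad f\not\equiv0,\qquad f(0)=0,\qquad f(x)\ge0\ \text{ for }|x|\ge r.
\end{equation}
The case $s=-1$ is the spinless modular bootstrap for free bosons \cite{HMR}.

These constants are known exactly in only a few dimensions. Elsewhere, one optimizes numerically over the following class (see, e.g., \cite{CE,LOV,CG,ACHLT}).

\begin{Definition}
A \emph{Gaussian polynomial} is a function $p(x)e^{-\pi|x|^2}$ with $p$ a polynomial. We write $R_n(d)$ and $A_{s,n}(d)$ for the infimal radii in \eqref{CE} and \eqref{SU} among the functions $p(\pi|x|^2)e^{-\pi|x|^2}$ with $\deg p\le n$.
\end{Definition}

The numerical literature reads the limits as $n\to\infty$ as the true constants. To our knowledge, this has not been proved. It does not follow from the density of Gaussian polynomials in the Schwartz space, because truncating a Hermite expansion destroys the signs at infinity. For \eqref{CE}, Schwartz functions are known to suffice \cite{CLS}. For \eqref{SU}, even this is a question going back to \cite{BCK}, which was answered for $d=1$, $s=+1$ in \cite{GOSR}. The main result on the degree is negative: Cohn, Dong and Gon\c{c}alves \cite{CDG} proved that for $n=o(d)$,
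\begin{equation}\label{eq:sublinear}
A_{s,n}(d)\ge(1-o(1))\sqrt{d/2\pi},
\end{equation}
which is no better asymptotically than degree three.

Our approach comes from sum-of-squares (SOS) approximation. Lasserre \cite{Las07} and Lasserre--Netzer \cite{LN} showed that a nonnegative polynomial becomes SOS after a small perturbation of high degree. Gammer \cite{Gam} recently used this to prove that SOS rank-one convex polynomials are dense among rank-one convex functions on matrices with two rows or columns. There the perturbation must respect a linear constraint, since it has to be a Hessian. His solution is to dominate the standard perturbation by one that satisfies the constraint. We follow this strategy with the Fourier transform in place of the Hessian. Our perturbation is built from Lasserre's truncated exponential series, and we show that it dominates the negative part of its own signed Fourier transform outside a small ball.

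\subsubsection*{Main results I: The linear programming bound}

\begin{Theorem}\label{Thm:CE}
There is an absolute constant $C$ such that for all $d\ge1$ and $n\ge Cd$,
$$R(d)\le R_n(d)\le\Bigl(1+C\sqrt{\tfrac dn}\,\log\tfrac nd\Bigr)R(d).$$
\end{Theorem}

In particular, the polynomial bounds converge in every dimension. Moreover, for each $\eta>0$ there is a $K$ such that degree $Kd$ gives the full linear programming bound up to a factor $e^{\eta d}$, in all dimensions at once.

The linear order is optimal. Passing from $f$ to $\wh f-f$ shows that $A_{-1,n}(d)\le R_n(d)$. By \eqref{eq:sublinear}, sublinear degree therefore cannot go below $(0.398-o(1))\sqrt d$. In contrast, $R(d)\le(0.32+o(1))\sqrt d$ by \cite{KL,CZ}. The asymptotics $R(d)\sim A_{\pm1}(d)\sim\sqrt d/\pi$, conjectured in \cite{ACHLT}, were announced in \cite{OAI}. Our proofs use none of these asymptotic results.

\subsubsection*{Main results II: Sign uncertainty}

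In \eqref{SU}, the condition at the origin leaves no room for a perturbation. This room has to be created first, and we obtain it from the tail of $f$.

\begin{Theorem}\label{Thm:SU}
There is an absolute constant $C$ such that for $s=\pm1$, all $d\ge1$ and $n\ge Cd$,
$$A_s(d)\le A_{s,n}(d)\le\Bigl(1+C\sqrt{\tfrac dn}\,\log\tfrac nd\Bigr)A_s(d).$$
In particular, for both signs and in every dimension, $A_s(d)$ is unchanged if $f$ is required to be a Schwartz function.
\end{Theorem}

\subsubsection*{Main results III: SDP formulation}

Let $L_j$ be the Laguerre polynomial of degree $j$ and parameter $\frac d2-1$, and define a linear map $\mathcal T$ on univariate polynomials by $\mathcal T u^j=j!\,L_j(u)$. We ask for a polynomial $p$ and sums of squares $\sigma_0,\dots,\sigma_3$, all of degree at most $n$, such that
\begin{equation}\label{SDP}\tag{SDP}
p(0)=\mathcal Tp(0)=1,\qquad \mathcal Tp=\sigma_0+u\sigma_1,\qquad -p=\sigma_2+(u-\pi r^2)\sigma_3 .
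\end{equation}
This is a semidefinite feasibility problem.

\begin{corollary}\label{Cor:SDP}
If $r<R(d)$, then \eqref{SDP} is infeasible for every $n$. If $r\ge(1+\varepsilon)R(d)$ with $0<\varepsilon\le\frac12$, then it is feasible for all $n\ge C'd\,\varepsilon^{-2}\log^2(1/\varepsilon)$, where $C'$ is absolute. Moreover, there is an algorithm that computes $R(d)$ and $A_{\pm1}(d)$ from $d$ to any given accuracy.
\end{corollary}

\subsubsection*{Main results IV: Extension to convex bodies}

Let $\mathcal K$ be a convex body and $S=\mathcal K-\mathcal K$. Translative packings of $\mathcal K$ have density at most $\vol(\mathcal K)\,\mathrm{LP}(S)$ \cite{CE}. Here $\mathrm{LP}(S)$ is the infimum of $f(0)/\wh f(0)$ over all $f$ with $\wh f\ge0$, $\wh f(0)>0$ and $f\le0$ outside the interior of $S$. Multivariate SOS programs for this problem were used in \cite{DGOV}. In several variables, the SOS condition is a further restriction.

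Scale $S$ so that its interior contains the ball $\{\pi|x|^2\le d/22\}$. Assume that the complement of its interior is a finite union of sets $\{g_i\ge0\}$ with nonempty interior, where the $g_i$ are polynomials. This includes polytopes and $\ell^p$-balls with $p$ even. Let $\mathrm{SOS}_n(S)$ be the infimum of $p(0)$ over all Gaussian polynomials $f=pe^{-\pi|x|^2}$ with $\wh f(0)=1$ and
\begin{equation}\label{eq:body}
\wh f=\sigma e^{-\pi|x|^2},\qquad -p=\sigma_{i0}+\sigma_{i1}g_i+\sigma_{i2}\bigl(\pi|x|^2-\tfrac d{22}\bigr)\quad\text{for all }i,
\end{equation}
where $\sigma$ and the $\sigma_{ij}$ are SOS of degree at most $n$.

\begin{Theorem}\label{Thm:body}
The values $\mathrm{SOS}_n(S)$ decrease to $\mathrm{LP}(S)$ as $n\to\infty$.
\end{Theorem}

\subsubsection*{Outline}
Section \ref{Sec:pert} constructs the perturbation and proves a general approximation result. Sections \ref{Sec:CE} and \ref{Sec:SU} contain the proofs of Thm.~\ref{Thm:CE} and Thm.~\ref{Thm:SU}. The semidefinite programs are treated in Section \ref{Sec:SDP}.

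\subsubsection*{Notation}
We write $\lambda=d/2$, $u=\pi|x|^2$ and $G_a=e^{-au}$, so that $\wh G_a=a^{-\lambda}G_{1/a}$. The space of Gaussian polynomials of degree at most $N$ in $x$ is $\G_N$, and $\Pi_N$ is the $L^2$-orthogonal projection onto it. This projection commutes with rotations and with the Fourier transform. Throughout, $N$ is an integer and
$$q:=N/d\ge q_0,$$
where $q_0$ is a large absolute constant, which we enlarge finitely many times. We use the bounds $(j/e)^j\le j!\le e\sqrt j\,(j/e)^j$ and
\begin{equation}\label{eq:vol}
\vol(B_r)=\frac{(\pi r^2)^\lambda}{\Gamma(\lambda+1)}\le\Bigl(\frac{2e\pi r^2}{d}\Bigr)^{\lambda}.
\end{equation}

\section{A Fourier-compatible perturbation}\label{Sec:pert}

The Laguerre polynomials have the generating function \cite[\S5.1]{Sze}
\begin{equation}\label{eq:gen}
\sum_{j\ge0}L_j(u)w^j=(1-w)^{-\lambda}e^{-uw/(1-w)},\qquad |w|<1 .
\end{equation}
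Expanding $\wh G_{1-w}$ in $w$ shows that $u^je^{-u}/j!$ has Fourier transform $L_j(u)e^{-u}$. Set $\delta=2\log q/q$, and for integers $\nu\ge4N$ define
$$\Theta_\nu=e^{-u}\sum_{j=0}^\nu\frac{(1-\delta)^ju^j}{j!},\qquad\text{so that}\qquad\wh\Theta_\nu=e^{-u}\sum_{j=0}^\nu(1-\delta)^jL_j(u).$$

\begin{lemma}\label{lem:Theta}
The following hold.
\begin{itemize}
\item[(i)] $\Theta_\nu\ge\frac12e^{-\delta u}$ for $u\le\nu$.
\item[(ii)] $1<\wh\Theta_\nu(0)\le q^{d/2}$ and $|\wh\Theta_\nu|\le\wh\Theta_\nu(0)$.
\item[(iii)] $(-1)^\nu\wh\Theta_\nu\ge-q^{-2d}\Theta_\nu$ for $u\ge d/22$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $e^{\delta u}\Theta_\nu$ is the probability that a Poisson variable of mean $(1-\delta)u$ is at most $\nu$. Since $\nu$ is a median of the Poisson law of mean $\nu$, we get (i). For (ii), we use $0<\Theta_\nu\le G_\delta$, $\int G_\delta=\delta^{-\lambda}\le q^{d/2}$, and $L_0=1$, $L_j(0)>0$. We prove (iii) in two steps.

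\textit{Step 1: $d/22\le u\le5\nu$.} Let $\rho=\sqrt{1-\delta}$. Then $1-\rho\ge1/q$ and $\rho^\nu\le e^{-\delta\nu/2}\le q^{-4d}$. Since $\operatorname{Re}(-w/(1-w))\le\frac12$ in the unit disc, Cauchy's estimate in \eqref{eq:gen} gives $|L_j(u)|\le\rho^{-j}(1-\rho)^{-\lambda}e^{u/2}$. Comparing $\wh\Theta_\nu$ with the full series, we obtain
$$|\wh\Theta_\nu|\le\delta^{-\lambda}e^{-u/\delta}+(1-\rho)^{-\lambda-1}\rho^\nu e^{-u/2}\le\bigl(q^{d/2}e^{-d/(44\delta)}+q^{-5d/2}\bigr)e^{-u/2}.$$
For $q\ge q_0$, this is at most $2q^{-5d/2}e^{-u/2}$.

We claim that $\Theta_\nu\ge\frac12e^{-u/2}$ in this range. For $u\le\nu$ this follows from (i). For $u=v\nu$ with $1\le v\le5$, the last term of the sum gives
$$e^{u/2}\Theta_\nu\ge\frac{1}{e\sqrt\nu}\exp\Bigl(\nu\bigl(1+\log v-\tfrac v2+\log(1-\delta)\bigr)\Bigr)\ge\frac{e^{\nu/20}}{e\sqrt\nu}\ge1,$$
because $1+\log v-v/2>1/10$ on $[1,5]$. Thus $|\wh\Theta_\nu|\le4q^{-5d/2}\Theta_\nu\le q^{-2d}\Theta_\nu$.

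\textit{Step 2: $u\ge5\nu$.} The numbers $y_j=(-1)^jL_j(u)$ satisfy $y_0=1$, $y_1=u-\lambda\ge2$ and
$$jy_j=(u-2j+2-\lambda)y_{j-1}-(j+\lambda-2)y_{j-2}.$$
If $2\le j\le\nu$ and $y_{j-1}\ge2y_{j-2}>0$, then $jy_j\ge(u-\frac52j-\frac32\lambda)y_{j-1}\ge2jy_{j-1}$. By induction, the terms $(1-\delta)^jL_j(u)$, $j\le\nu$, alternate in sign and increase in modulus. Their sum therefore has the sign $(-1)^\nu$.
\end{proof}

We can now write down perturbations that respect the constraints in \eqref{CE} and \eqref{SU}. They are polynomial versions of the Gaussian combinations used in \cite{BCK,CG}.

\begin{corollary}\label{Cor:pert}
\begin{itemize}
\item[(i)] For odd $\nu$, let $\Psi_\nu=q^d\wh\Theta_\nu-\Theta_\nu$. Then $\Psi_\nu\le-\frac12\Theta_\nu$ for $u\ge d/22$, and $\wh\Psi_\nu\ge\Theta_\nu$ everywhere. Moreover, $0<\wh\Psi_\nu(0)<\Psi_\nu(0)\le q^{3d/2}$.
\item[(ii)] For $(-1)^\nu=s$, let $\Phi_\nu=\Theta_\nu+s\wh\Theta_\nu$. Then $\wh\Phi_\nu=s\Phi_\nu$, and $\Phi_\nu\ge\frac12\Theta_\nu$ for $u\ge d/22$. Moreover, $0<s\Phi_\nu(0)\le2q^{d/2}$.
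\end{itemize}
\end{corollary}

\begin{proof}
We have $\wh\Psi_\nu=q^d\Theta_\nu-\wh\Theta_\nu$. All pointwise claims for $u\ge d/22$ follow from Lemma \ref{lem:Theta} (iii). For $u\le d/22$, parts (i) and (ii) of that lemma give $(q^d-1)\Theta_\nu\ge\frac12(q^d-1)e^{-d}\ge q^{d/2}\ge\wh\Theta_\nu$. At the origin, we use part (ii) and $\Psi_\nu(0)-\wh\Psi_\nu(0)=(q^d+1)(\wh\Theta_\nu(0)-1)$.
\end{proof}

Next, we estimate the error of Hermite truncation in terms of the tails
$$T_h(W):=\|h\|_{L^2(\{u>W\})}+\|\wh h\|_{L^2(\{u>W\})}.$$
The argument uses the diagonalization of radial localization operators due to Daubechies \cite{Dau}.

\begin{lemma}\label{lem:Hermite}
Let $m\ge8d$ be an integer, $h\in L^2(\R^d)$ and $P\in\G_m$. Then
\begin{align}
\|h-\Pi_mh\|_2&\le2T_h(m/16)+2^{1+d/4}e^{-m/32}\|h\|_2,\label{eq:L2}\\
\|P\|_\infty&\le e^d(2m/d)^{d/4}\|P\|_2,\label{eq:sup}\\
|P(x)|&\le3^{d/4}(4eu/m)^{m/2}e^{-u}\|P\|_2\qquad\text{for }u\ge m.\label{eq:far}
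\end{align}
\end{lemma}

\begin{proof}
Let $\varphi=2^{d/4}G_1$ and $Vh(x,\xi)=\int h(y)\varphi(y-x)e^{2\pi iy\cdot\xi}\dd y$. With $z=x+i\xi$, we have $|Vh|^2=|\mathcal Bh(z)|^2e^{-\pi|z|^2}$, where $\mathcal B$ is the Bargmann transform. It is unitary onto the Fock space and maps $\G_m$ onto the polynomials of degree at most $m$ \cite[\S3.4]{Gro}.

Homogeneous polynomials of different degrees are orthogonal on every sphere. For a normalized one of degree $k$, the variable $\pi|z|^2$ has the Gamma law with mean and variance $k+d$. If $k>m$, it exceeds $m/2$ with probability at least $\frac12$, by Chebyshev's inequality. Hence
$$\tfrac12\|h-\Pi_mh\|_2^2\le\int_{\pi|z|^2>m/2}|Vh|^2\le\int_{\pi|x|^2>m/4}|Vh|^2+\int_{\pi|\xi|^2>m/4}|Vh|^2 .$$
By Plancherel's theorem, the marginals of $|Vh|^2$ are $|h|^2*\varphi^2$ and, up to reflection, $|\wh h|^2*\varphi^2$. If $\pi|x|^2>m/4$ and $\pi|y|^2\le m/16$, then $\pi|x-y|^2>m/16$. Since $\int_{u>m/16}\varphi^2\le2^{d/2}e^{-m/16}$, we obtain \eqref{eq:L2}.

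Mehler's formula bounds the reproducing kernel of $\G_m$ on the diagonal. For $0<\rho<1$, it yields
$$|P(x)|^2\le\rho^{-m}\Bigl(\frac2{1-\rho^2}\Bigr)^{\lambda}\exp\Bigl(-2u\,\frac{1-\rho}{1+\rho}\Bigr)\|P\|_2^2 .$$
Take $\rho=1-d/m$ for \eqref{eq:sup}. For \eqref{eq:far}, take $\rho=m/(4u)$ and use $\frac{1-\rho}{1+\rho}\ge1-2\rho$.
\end{proof}

We call a real even continuous function $h$ with $h,\wh h\in L^1$ \emph{$(N,\eta)$-concentrated} if
\begin{equation}\label{eq:conc}
\|h\|_2\le\eta\,e^{N/64}\qquad\text{and}\qquad T_h(W)\le\eta\Bigl(\frac N{16W}\Bigr)^{d}\quad\text{for all }W\ge\frac N{16}.
\end{equation}
For such functions, approximate sign conditions can be turned into exact ones at a small cost at the origin.

\begin{Proposition}\label{Prop:transfer}
Let $h$ be $(N,\eta)$-concentrated and let $X\subset\{u\ge d/22\}$.
\begin{itemize}
\item[(i)] If $h\le\eta$ on $X$ and $\wh h\ge0$, there is a real even $F\in\G_{8N+2}$ with $F\le0$ on $X$, $\wh F>0$, and $|F(0)-h(0)|+|\wh F(0)-\wh h(0)|\le q^{12d}\eta$.
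\item[(ii)] If $h\ge-\eta$ on $X$ and $\wh h=sh$, there is a real even $F\in\G_{8N+2}$ with $F>0$ on $X$, $\wh F=sF$, and $|F(0)-h(0)|\le q^{12d}\eta$.
\end{itemize}
If $h$ is radial, then so is $F$.
\end{Proposition}

\begin{proof}
\textit{Step 1: Truncation.} Let $P=\Pi_Nh$ and $N_j=2^jN$. Since $N\ge64d$, we infer from \eqref{eq:L2} and \eqref{eq:conc} that $\|h-\Pi_{N_j}h\|_2\le2(1+2^{d/4})2^{-jd}\eta$. By \eqref{eq:sup},
$$\sum_{j\ge0}\|\Pi_{N_{j+1}}h-\Pi_{N_j}h\|_\infty\le\sum_{j\ge0}e^d(2^{j+2}q)^{d/4}\cdot2(1+2^{d/4})2^{-jd}\eta\le q^d\eta .$$
The same argument applies to $\wh h$. Therefore $|P-h|\le q^d\eta$ and $|\wh P-\wh h|\le q^d\eta$ on $\R^d$.

\textit{Step 2: Domination.} Let $\nu\in\{4N,4N+1\}$ and $\kappa=4q^{10d}\eta$. For $u\le\nu$, Lemma \ref{lem:Theta} (i) gives $\Theta_\nu\ge\frac12q^{-9d}$, so that $2q^d\eta\le\kappa\Theta_\nu$.

For $u\ge\nu$, we divide \eqref{eq:far} by the last term of $\Theta_\nu$. The quotient decreases in $u$, and evaluating it at $u=\nu$ gives
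$$\frac{|P|}{\Theta_\nu}\le\eta\,e^{N/64}\,3^{d/4}(17e)^{N/2}(1-\delta)^{-\nu}\,e\sqrt\nu\,e^{-\nu}\le\eta\le\kappa .$$
Here we used $(17e)^{1/2}<e^2$ and $(1-\delta)^{-\nu}e^{-\nu}\le e^{-3.8N}$. The same bound holds for $\wh P$.

\textit{Step 3: Perturbation.} In case (i), take $\nu=4N+1$. By Steps 1 and 2, $P\le\kappa\Theta_\nu$ on $X$ and $\wh P\ge-\kappa\Theta_\nu$ everywhere. By Cor.~\ref{Cor:pert}, $F=P+2\kappa\Psi_\nu$ has the required signs. In case (ii), take $(-1)^\nu=s$. Then $\wh P=sP$ and $P\ge-\kappa\Theta_\nu$ on $X$, and we set $F=P+3\kappa\Phi_\nu$. In both cases, the error at the origin is at most $2q^d\eta+4\kappa q^{3d/2}\le q^{12d}\eta$.
\end{proof}

\section{Density for the linear programming bound}\label{Sec:CE}

We first record standard a priori bounds for both problems.

\begin{lemma}\label{lem:apriori}
We have $\pi R(d)^2\le6d$ and $\pi A_s(d)^2\le6d$. If $f$ satisfies \eqref{CE} or \eqref{SU} with radius $r$, then so does its rotational average, and
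$$\vol(B_r)\ge\tfrac12,\qquad\pi r^2\ge d/22 .$$
If moreover $\pi r^2\le7d$, then $\vol(B_r)\le7^d$.
\end{lemma}

\begin{proof}
Let $B$ be the centered ball of volume one. The function $1_B*1_B$ satisfies \eqref{CE} with $\pi r^2=4\Gamma(\lambda+1)^{1/\lambda}\le4(\lambda+1)\le6d$. If $f$ satisfies \eqref{CE}, then $\wh f-f$ satisfies \eqref{SU} with $s=-1$. It is nonzero, since otherwise $f$ and $\wh f$ would both have compact support. For $s=+1$, we use $u(u-\lambda-1)e^{-u}$.

Rotational averaging preserves all conditions. In \eqref{SU}, the average cannot vanish, since $f=s\wh f$ would then be supported in $\overline{B_r}$. In \eqref{CE}, we have $|f|\le f(0)$, and so $f(0)=\int f\le f(0)\vol(B_r)$. In \eqref{SU}, we have $|f|\le\|f\|_1$ and $\int f=0$, and so $\frac12\|f\|_1=\int f_-\le\|f\|_1\vol(B_r)$. The remaining claims follow from \eqref{eq:vol}.
\end{proof}

To make $f$ concentrated, we multiply it by a Gaussian $G_a$. In high dimensions, this could reduce $\wh f(0)$ severely, because $\wh f$ might have a very narrow peak at the origin. Chebyshev extrapolation shows that some width always avoids this.

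\begin{lemma}\label{lem:Cheb}
Let $f$ satisfy \eqref{CE} with $f(0)=1$ and $\pi r^2\le7d$. Let $\tau=1/(49e)$ and $0<\varepsilon<1$. Then there is an $a\in[\varepsilon^2\tau,\tau]$ with
$$\int fG_a\dd x\ge(1-\varepsilon)^{2d}.$$
\end{lemma}

\begin{proof}
Put $m(a)=\int fG_a=\int\wh f\,\wh G_a\ge0$. Let $a_0,\dots,a_d$ be the extremal points of the Chebyshev polynomial $\mathsf T_d$, transplanted to $[\varepsilon^2\tau,\tau]$. Let $w_j$ be the values at $0$ of the associated Lagrange basis polynomials. Their signs alternate, so
$$\sum_j|w_j|=\mathsf T_d\Bigl(\frac{1+\varepsilon^2}{1-\varepsilon^2}\Bigr)\le\Bigl(\frac{1+\varepsilon}{1-\varepsilon}\Bigr)^d .$$
Set $\Lambda(u)=\sum_jw_je^{-a_ju}$. The interpolation remainder for $a\mapsto e^{-au}$ at $a=0$ is
$$1-\Lambda(u)=\frac{u^{d+1}e^{-\zeta u}}{(d+1)!}\prod_{j=0}^da_j\qquad\text{for some }\zeta\in[0,\tau].$$
Thus $1-\Lambda\ge0$ everywhere, and $1-\Lambda\le\varepsilon^2(7e\tau)^{d+1}\le\varepsilon^27^{-d}$ on $B_r$. Since $f\le1$ on $B_r$ and $f\le0$ outside, we get $\int f(1-\Lambda)\le\varepsilon^2$. Consequently,
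$$1-\varepsilon^2\le\int f\Lambda=\sum_jw_jm(a_j)\le\Bigl(\frac{1+\varepsilon}{1-\varepsilon}\Bigr)^d\max_jm(a_j),$$
and the claim follows from $1-\varepsilon^2\ge(1-\varepsilon^2)^d$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $f$ be real and continuous with $f,\wh f\in L^1$ and $\wh f\ge0$. Let $b=1024\log q/q$, $2b\le a\le1$ and $\frac12\le\beta^2\le2$. Assume that $2^d\max\{f(0),\|f\|_1\}\le q^{d/2}$, and set
$$h_0=(G_af)*\wh G_b,\qquad h(x)=h_0(x/\beta).$$
Then $h$ is $(N,q^{-15d})$-concentrated, $\wh h\ge0$, $h(0)\le f(0)$ and $\wh h(0)=\beta^d\int fG_a$.
\end{lemma}

\begin{proof}
We have $\wh h_0=(\wh G_a*\wh f)\,G_b\ge0$. This gives the value of $\wh h(0)$, the bound $h_0(0)=\int\wh h_0\le f(0)$, and $|\wh h_0|\le\|f\|_1G_b$. Moreover,
$$|h_0|\le f(0)\,G_a*\wh G_b\le f(0)\,G_{a/(1+ab)}\le f(0)\,G_b .$$
Hence $|h|$ and $|\wh h|$ are at most $q^{d/2}G_{b/2}$. Since $\int_{u>W}e^{-bu}\dd x\le(2/b)^\lambda e^{-bW/2}$, it follows that $T_h(W)\le q^de^{-bW/4}$ for all $W\ge0$. For $W=vN/16$ with $v\ge1$, this equals $q^{d-16vd}\le q^{-15d}v^{-d}$. Finally, $\|h\|_2\le q^d\le q^{-15d}e^{N/64}$.
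\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm:CE}]
The lower bound is trivial. Given $n\ge Cd$, let $N=\lfloor(n-1)/4\rfloor$. Then $q\ge q_0$ if $C$ is large, and $q$ is comparable to $n/d$. By Lemma \ref{lem:apriori}, it suffices to consider a radial $f$ satisfying \eqref{CE} with $f(0)=1$ and $d/22\le\pi r^2\le7d$. Note that $\|f\|_1\le2\int f_+\le2\cdot7^d$. Set
$$\varepsilon=610\,\frac{\log q}{\sqrt q},\qquad\beta=(1-\varepsilon)^{-3},\qquad\eta=q^{-15d},$$
and take $a$ from Lemma \ref{lem:Cheb}. For $q\ge q_0$, the assumptions of Lemma \ref{lem:smooth} hold. The resulting radial function $h$ satisfies
$$\wh h(0)-h(0)\ge(1-\varepsilon)^{-d}-1\ge\varepsilon .$$
For $|x|\ge(1+\varepsilon)r$, only $B_r$ contributes positively to the convolution $h_0(x)$. Therefore
$$h_0(x)\le7^db^{-\lambda}e^{-\pi\varepsilon^2r^2/b}\le q^d\exp\Bigl(-\frac{\varepsilon^2d}{22b}\Bigr)\le\eta .$$

We apply Prop.~\ref{Prop:transfer} (i) with $X=\{|x|\ge\beta(1+\varepsilon)r\}$. It yields a radial $F\in\G_{8N+2}$ with $F\le0$ on $X$, $\wh F>0$, and $\wh F(0)-F(0)\ge\varepsilon-q^{-3d}>0$. By Cor.~\ref{Cor:pert} (i), adding a suitable positive multiple of $\Psi_{4N+1}$ makes the two values at the origin equal and preserves the signs. The result has degree at most $4N+1\le n$ in $u$. Hence $R_n(d)\le\beta(1+\varepsilon)r\le(1+5\varepsilon)r$, and we take the infimum over $r$.
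\end{proof}

\section{Density for sign uncertainty}\label{Sec:SU}

Throughout this section, $f$ is radial and satisfies \eqref{SU} with $\|f\|_1=1$ and $d/22\le\pi r^2\le7d$. In particular, $|f|\le1$ and $\|f\|_2\le1$. For $U\ge7d$, define $\varrho\ge r$ by $\pi\varrho^2=U$, and set
$$f_{\rm in}=f\,1_{\{|x|\le\varrho\}},\qquad f_{\rm out}=f-f_{\rm in}\ge0,\qquad M=\int f_{\rm out}\dd x .$$
Removing $f_{\rm out}$ gains the amount $M$ at the origin. We first show that this gain is not too small. This is an uncertainty principle of Nazarov--Jaming type \cite{Jam}, but we need constants that do not depend on $d$.

\begin{lemma}\label{lem:tail}
We have $M\ge e^{-4000U}$.
\end{lemma}

\begin{proof}
Let $g(t)=\wh{f_{\rm in}}(te_1)$. Then $|g(t)-sf(te_1)|\le M$ and $|g^{(l)}|\le(2\pi\varrho)^l$ on $\R$. Since $\int_{B_r}f_-=\frac12$ and $\vol(B_r)\le7^d$, we have
$$\max_{[0,\varrho]}|g|\ge\tfrac127^{-d}-M.$$
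In polar coordinates, the mean of $|f(te_1)|$ over $[\varrho,2\varrho]$ is at most $M/\vol(B_\varrho)\le2M$. Hence the mean of $|g|$ over this interval is at most $3M$.

Let $l=\lceil400eU\rceil$, and let $p$ be the Taylor polynomial of $g$ at $0$ of degree $l-1$. On $[0,2\varrho]$, we have $|g-p|\le(4U)^l/l!\le100^{-l}$. Expand $p$ in the Legendre polynomials of $[\varrho,2\varrho]$. The $j$-th of these is bounded by $6^j$ on $[0,2\varrho]$, and its coefficient is at most $2j+1$ times the mean of $|p|$ over $[\varrho,2\varrho]$. Since $\sum_{j<l}(2j+1)6^j\le24^l$, we obtain
$$\tfrac127^{-d}-M\le24^l\bigl(3M+100^{-l}\bigr)+100^{-l}.$$
As $2(0.24)^l\le\frac147^{-d}$, this gives $M\ge\frac1{16}7^{-d}24^{-l}\ge e^{-4000U}$.
\end{proof}

Removing the tail also changes $\wh f$. After averaging over dilations, this change is small compared with $M$, except near the origin.

Fix $0<\varepsilon\le\frac12$ and an integer $k\ge d$. Let $\phi$ be the $(2k+2)$-fold convolution of the uniform probability density on $[-\frac{\varepsilon}{2k+2},\frac{\varepsilon}{2k+2}]$. It is even, of class $C^{2k}$ and supported in $[-\varepsilon,\varepsilon]$. It satisfies $\|\phi^{(l)}\|_1\le((2k+2)/\varepsilon)^l$ for $l\le2k$. Define
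$$Dg(x)=\int\phi(t)\,e^{\lambda t}g(e^tx)\dd t .$$
This is an average of unitary dilations. Hence $D$ is a contraction on $L^2$, and it commutes with the Fourier transform because $\phi$ is even.

\begin{lemma}\label{lem:dilation}
The function $w=Df_{\rm out}$ satisfies $\wh w(0)\ge M$ and
$$|\wh w(\xi)|\le M\Bigl(\frac{3k}{\varepsilon\varrho|\xi|}\Bigr)^{2k}\qquad\text{for }\xi\ne0.$$
\end{lemma}

\begin{proof}
First, $\wh w(0)=M\int\phi(t)\cosh(\lambda t)\dd t\ge M$. Next, $w$ is radial, of class $C^{2k}$ and supported in $\{|x|\ge e^{-\varepsilon}\varrho\}$. Let $\vartheta=x\cdot\nabla$. Applying $\vartheta+\lambda$ to $w$ replaces $\phi$ by $-\phi'$, so
$$\|(\vartheta+\lambda)^lw\|_1\le e^{\lambda\varepsilon}M\Bigl(\frac{2k+2}\varepsilon\Bigr)^l\qquad\text{for }l\le2k .$$
On radial functions,
$$\Delta^k=|x|^{-2k}\prod_{j=0}^{k-1}(\vartheta-2j)(\vartheta+d-2-2j).$$
Each of the $2k$ factors has the form $\vartheta+\lambda+c$ with $|c|\le3k$. Expanding the product gives
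$$\|\Delta^kw\|_1\le e^{\lambda\varepsilon}M\Bigl(\frac{e^\varepsilon}\varrho\Bigr)^{2k}\Bigl(\frac{2k+2}\varepsilon+3k\Bigr)^{2k}\le e^{\lambda\varepsilon}M\Bigl(\frac{14k}{\varepsilon\varrho}\Bigr)^{2k}.$$
We conclude with $|\wh w(\xi)|\le(2\pi|\xi|)^{-2k}\|\Delta^kw\|_1$ and $\frac{14}{2\pi}e^{\varepsilon/4}\le3$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm:SU}]
The lower bound is again trivial, and by Lemma \ref{lem:apriori} we may take $f$ as above. Let $N=\lfloor(n-1)/4\rfloor$ and
$$U=10^{-6}N,\qquad k=\lceil16d\log q\rceil,\qquad\varepsilon=L\,\frac{\log q}{\sqrt q},\qquad\eta=Mq^{-15d},$$
where $L$ is an absolute constant. We fix $L$ so large that $9\pi^2k^2/(\varepsilon^2U)\le d/(22e)$. We then take $q_0$ so large that $\varepsilon\le\frac12$ and $U\ge7d$. Lemma \ref{lem:dilation} becomes
\begin{equation}\label{eq:w}
|\wh w|\le Me^{-k}\Bigl(\frac d{22u}\Bigr)^k,\qquad\text{where }e^{-k}\le q^{-16d}.
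\end{equation}
Define
$$h=Df-w-s\wh w=Df_{\rm in}-s\wh w .$$
This function is real, radial, continuous and integrable, and the first expression shows that $\wh h=sh$.

\textit{Step 1: Signs.} Since $Df(0)=w(0)=0$, we have $sh(0)=-\wh w(0)\le-M$. On $X=\{|x|\ge e^\varepsilon r\}$, we have $Df_{\rm in}\ge0$ and $u\ge d/22$. Hence $h\ge-\eta$ on $X$ by \eqref{eq:w}.

\textit{Step 2: Concentration.} For $u>N/16\ge e^{2\varepsilon}U$, we have $Df_{\rm in}=0$, and so $|h|=|\wh h|=|\wh w|$ there. Let $W\ge N/16\ge d$. In polar coordinates, \eqref{eq:w} and \eqref{eq:vol} give
$$\int_{u>W}|\wh w|^2\dd x\le M^2e^{-2k}\Bigl(\frac d{22W}\Bigr)^{2k}\frac{W^\lambda}{(2k-\lambda)\Gamma(\lambda)}\le M^2e^{-2k}\Bigl(\frac dW\Bigr)^{2d}.$$
Thus $T_h(W)\le\eta\,(N/(16W))^d$. By Lemma \ref{lem:tail}, $M\ge e^{-N/250}$. Therefore $\|h\|_2\le3\le\eta e^{N/64}$ for $q\ge q_0$, and $h$ is $(N,\eta)$-concentrated.

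\textit{Step 3: Conclusion.} Prop.~\ref{Prop:transfer} (ii) yields a radial $F\in\G_{8N+2}$ with $\wh F=sF$, $F>0$ on $X$, and $sF(0)\le-M+Mq^{-3d}<0$. Choose $\nu\in\{4N,4N+1\}$ with $(-1)^\nu=s$. By Cor.~\ref{Cor:pert} (ii), adding a suitable positive multiple of $\Phi_\nu$ gives an eigenfunction that vanishes at the origin and is still positive on $X$. Hence $A_{s,n}(d)\le e^\varepsilon r\le(1+2\varepsilon)r$, and we take the infimum over $r$.
\end{proof}

\section{The semidefinite programs}\label{Sec:SDP}

\subsection{Radial programs}

We use the Markov--Luk\'acs theorem \cite[\S1.21]{Sze}. It states that a univariate polynomial of degree at most $n$ is nonnegative on $[c,\infty)$ if and only if it equals $\sigma+(u-c)\sigma'$ with sums of squares $\sigma,\sigma'$ of degree at most $n$.

\begin{proof}[Proof of Cor.~\ref{Cor:SDP}]
The Fourier transform of $p(u)e^{-u}$ is $\mathcal Tp(u)e^{-u}$. By the Markov--Luk\'acs theorem, \eqref{SDP} is therefore feasible exactly when \eqref{CE} has a solution of degree at most $n$ with radius $r$. The first two claims follow from Thm.~\ref{Thm:CE}.

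The map $\mathcal T$ has rational coefficients. Hence $\pi R_n(d)^2$ and $\pi A_{s,n}(d)^2$ are infima of semialgebraic sets defined over $\mathbb Q$, and quantifier elimination computes them. Thm.~\ref{Thm:CE} and Thm.~\ref{Thm:SU} turn these numbers into upper and lower bounds for $R(d)$ and $A_s(d)$ whose ratio tends to one.
\end{proof}

\subsection{Extension to convex bodies}

In several variables, we need the following form of Lasserre's approximation theorem.

\begin{Proposition}[\cite{Las13}, see also \cite{Las07}]\label{Prop:Las}
Let $p,g$ be polynomials on $\R^d$ such that $\{g\ge0\}$ has nonempty interior and $p\ge0$ on this set. For every $t>0$, there are an integer $\nu$ and sums of squares $\sigma_0,\sigma_1$ with
$$p+t\Bigl(1+\sum_{i=1}^d\sum_{j=1}^\nu\frac{x_i^{2j}}{(2j)!}\Bigr)=\sigma_0+\sigma_1g .$$
\end{Proposition}

By the multinomial theorem and $(1-\delta)\pi\ge1$, the polynomial $\theta_\nu:=e^u\Theta_\nu$ exceeds the bracket by a sum of squares. So we may replace the bracket by $\theta_\nu$, for any sufficiently large $\nu$.

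\begin{proof}[Proof of Thm.~\ref{Thm:body}]
Let $X$ be the complement of the interior of $S$. Then $X\subset\{u\ge d/22\}$, so \eqref{eq:body} implies $p\le0$ on $X$. Hence $\mathrm{SOS}_n(S)\ge\mathrm{LP}(S)$, and monotonicity in $n$ is clear. For the converse, let $f$ be admissible for $\mathrm{LP}(S)$.

\textit{Step 1: A Gaussian polynomial with the right signs.} Fix small $a,\varepsilon>0$ and let $\beta=(1+\varepsilon)^{-1}$. For large $q$, now depending on $f,a,\varepsilon$, let $h$ be as in Lemma \ref{lem:smooth}. If $x\in X$, then $(1+\varepsilon)x$ has distance at least $\varepsilon\sqrt{d/(22\pi)}$ from $S$, by convexity. Consequently,
$$h(x)\le\|f\|_1b^{-\lambda}e^{-\varepsilon^2d/(22b)}\le q^{-15d}$$
for large $q$. Prop.~\ref{Prop:transfer} (i) gives $F=pe^{-u}$ with $p\le0$ on $X$ and $\wh F=\tilde pe^{-u}>0$. It satisfies
$$F(0)\le f(0)+q^{-3d},\qquad\wh F(0)\ge\beta^d\int fG_a\dd x-q^{-3d}.$$
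Taking $a,\varepsilon$ small and then $q$ large, we can ensure that $F(0)/\wh F(0)$ exceeds $f(0)/\wh f(0)$ by as little as we wish.

\textit{Step 2: The SOS certificate.} Keep $q$ fixed, and let $F'=F+2t\Psi_\nu$ with $t>0$ and odd $\nu\ge4N$. By Cor.~\ref{Cor:pert}, the values at the origin change by at most $2tq^{3d/2}$, independently of $\nu$. We may thus first choose $t$ small and then $\nu$ large. Write
\begin{align*}
-e^uF'&=(-p+t\theta_\nu)+te^u(-2\Psi_\nu-\Theta_\nu),\\
e^u\wh{F'}&=(\tilde p+t\theta_\nu)+te^u(2\wh\Psi_\nu-\Theta_\nu).
\end{align*}
For large $\nu$, Prop.~\ref{Prop:Las} shows that $-p+t\theta_\nu=\sigma_{i0}+\sigma_{i1}g_i$ for each $i$. Applied with $g=1$, it shows that $\tilde p+t\theta_\nu$ is SOS. The two remaining summands are polynomials in $u$. By Cor.~\ref{Cor:pert}, they are nonnegative on $[d/22,\infty)$ and on $[0,\infty)$, respectively. The Markov--Luk\'acs theorem and the fact that $u=\pi|x|^2$ is SOS now give \eqref{eq:body} for $F'/\wh{F'}(0)$.
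\end{proof}

\section{Outlook}

The linear dependence of the degree on the dimension is optimal. We do not know whether the rate $\sqrt{d/n}\,\log(n/d)$ is optimal, either for fixed $d$ or uniformly in $d$. Our absolute constants are effective but far too large for numerical use.

Cohn and Elkies \cite{CE} conjectured, in the language of \cite{CG}, that $R(d)=A_{-1}(d)$. We do not settle this, but our theorems show that it is equivalent to $R_n(d)-A_{-1,n}(d)\to0$. It can therefore be studied entirely within univariate polynomials. Our results concern optimal polynomials of a given degree, and do not address the convergence of schemes that prescribe double roots in advance.

\subsubsection*{AI disclosure}
This paper was written by an AI model and has not been refereed. No computer calculation enters the proofs. Statements about earlier work are made to the best of the writer's knowledge.

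\end{document}
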